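\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\mathfrak H_\Lambda}
\newcommand{\D}{\mathcal D^0}
\newcommand{\PP}{\mathcal P^0_-}
\newcommand{\PPP}{\mathcal P^0_+}
\newcommand{\Cha}{\mathrm C}
\newcommand{\Et}{\widetilde E}
\newcommand{\EE}{\mathcal E^0_{\mathrm{BDF}}}
\newcommand{\FF}{\mathcal F}
\newcommand{\MC}{\mathscr M_{\mathscr C}}
\newcommand{\ECP}{E_{\mathrm{CP}}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\psh}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathfrak S_2}}
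\newcommand{\ex}[1]{\lVert #1\rVert_{\mathrm{Ex}}}
\newcommand{\head}[1]{\begin{center}\textsc{#1}\end{center}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\title{\textbf{The positronium in the Bogoliubov-Dirac-Fock model for every coupling constant and every cut-off}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bogoliubov-Dirac-Fock (BDF) model, the ortho-positronium is a minimizer of the energy among charge-conjugation symmetric states of odd parity. Sok proved that it exists when the coupling constant $\alpha$, the inverse cut-off $\La^{-1}$ and $\alpha\log\La$ are small. We prove that it exists for all $\alpha>0$ and all $\La>0$, and that its energy lies strictly below that of a free pair. The usual restriction $\alpha<4/\pi$ is not needed, because the self-consistent free vacuum turns out to be stable at every coupling. For $\alpha\le2/\pi$ we show that a minimizer consists of a polarized vacuum and exactly one electron-positron pair. We also prove the Choquard-Pekar expansion of the energy uniformly in $\La\ge1$.
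\end{abstract}

\tableofcontents

\section{Introduction and main results}

\head{The Dirac operator}

We take $\hbar$, the speed of light and the bare mass of the electron equal to $1$. Let $\Gamma=(\beta,\alpha_1,\alpha_2,\alpha_3)$ be the Dirac matrices in the standard representation \cite{Th}. The free Dirac operator $D_0$ is the Fourier multiplier $d(p)\cdot\Gamma$, where $d(p):=(1,p)\in\mathbb R^4$. Given a cut-off $\La>0$, we work in
\[
\hl:=\{f\in L^2(\mathbb R^3,\mathbb C^4),\ \operatorname{supp}\widehat f\subset B\},\qquad B:=\{|p|\le\La\}.
\]
The Fourier transform is unitary, and scalar products are antilinear on the left.

\head{Charge conjugation}

Electrons and positrons are exchanged by $\Cha\psi:=M\overline\psi$, where $M:=i\beta\alpha_2$. The matrix $M$ is real, symmetric and antidiagonal, and $M^2=1$. Hence $\Cha$ is an antiunitary involution of $\hl$, and $|\Cha\psi(x)|=|\psi(x)|$.

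\head{BDF model}

The BDF model \cite{CI,ptf,mf} is the Hartree-Fock theory of quantum electrodynamics without photons. Its states are orthogonal projectors, whose energy is measured from that of a free vacuum $\PP$. Following Hainzl, Lewin and Solovej \cite{mf}, this vacuum solves, in $\hl$,
\[
\PP=\chi_{(-\infty,0)}(\D),\qquad \D=D_0-\alpha\frac{(\PP-\frac12)(x,y)}{|x-y|}.
\]
For a Fourier multiplier $\D=g(p)\cdot\Gamma$ with $g:B\to\mathbb R^4$, the equation reads
\begin{equation}\label{gap}
g=d+\kappa Tn,\qquad n:=\frac g{|g|},\qquad \kappa:=\frac\alpha{4\pi^2},\qquad Tf(p):=\int_B\frac{f(q)}{|p-q|^2}\,dq .
\end{equation}
It was solved by Lieb and Siedentop \cite{ls} for small $\alpha\log\La$, and in \cite{mf} for $\alpha<4/\pi$ by minimizing the energy per unit volume. Theorem \ref{vacuum} below shows that this minimization problem has a unique solution for all $\alpha,\La>0$, of the form
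\begin{equation}\label{form}
g(p)=\Big(g_0(|p|),\,g_1(|p|)\frac p{|p|}\Big).
\end{equation}
We always use this solution, and we write
\[
\Et(p):=|g(p)|,\qquad m:=\min_B\Et=\inf\sigma(|\D|),\qquad \PPP:=1-\PP .
\]

Let $\mathscr N$ be the set of orthogonal projectors $P$ of $\hl$ such that $Q:=P-\PP$ belongs to the Hilbert-Schmidt class $\mathfrak S_2$. Without external field, the energy of such a state is
\begin{equation}\label{energy}
\EE(Q)=\Tr_{\PP}(\D Q)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\ex Q^2 .
\end{equation}
Here $\Tr_PA:=\Tr\big(PAP+(1-P)A(1-P)\big)$, $\rho_Q(x):=\tr_{\mathbb C^4}Q(x,x)$, and
\[
D(\rho,\rho'):=4\pi\int\frac{\overline{\widehat\rho(k)}\,\widehat{\rho'}(k)}{|k|^2}\,dk,\qquad
\ex Q^2:=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy .
\]

\head{Minimizers and critical points}

A positronium state is a non-trivial critical point of the energy on the manifold of neutral states $\mathscr M:=\{P\in\mathscr N,\ \Tr_{\PP}(P-\PP)=0\}$. Sok \cite{pos} looked for one in the subset
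\[
\MC:=\{P\in\mathscr N,\ \Cha P\Cha=1-P\}=\mathscr E_1\sqcup\mathscr E_{-1},
\]
where $P\in\mathscr E_1$ if $\dim(\Ran P\cap\Ran\PPP)$ is even, and $P\in\mathscr E_{-1}$ if it is odd. The free vacuum is even. The \emph{ortho-positronium} is a minimizer for
\[
E_{1,1}:=\inf\{\EE(P-\PP),\ P\in\mathscr E_{-1}\}.
\]

The main result of \cite{pos} is that a minimizer exists if
\begin{equation}\label{regime}
\alpha\le\alpha_0,\qquad\La\ge\La_0,\qquad\alpha\log\La\le L_0,
\end{equation}
for some unspecified constants. In this regime, that paper also describes the minimizers and expands $E_{1,1}$ in terms of the Choquard-Pekar energy \cite{L}
\[
\ECP:=\inf\big\{\|\nabla\phi\|_{L^2}^2-D(|\phi|^2,|\phi|^2),\ \phi\in H^1(\mathbb R^3),\ \|\phi\|_{L^2}=1\big\}<0 .
\]
The para-positronium and the dipositronium \cite{dipos}, and the ground state of one electron \cite{sok}, were constructed under the same kind of assumptions. We know of no existence result for the positronium outside \eqref{regime}. Our main result removes all three assumptions.

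\begin{theorem}\label{main}
Let $\alpha>0$ and $\La>0$ be arbitrary. Then
\[
2\le E_{1,1}<2m ,
\]
and $E_{1,1}$ is attained. Every minimizing sequence has a subsequence which, after translations, converges to a minimizer in Hilbert-Schmidt norm. Every minimizer is a critical point of $\EE$ on $\mathscr M$.
\end{theorem}

For $P=\PP+Q\in\MC$, the mean-field operator is $D_Q:=\D-\alpha R_Q$, where $R_Q$ is the compression to $\hl$ of the operator with kernel $Q(x,y)/|x-y|$.

\begin{theorem}\label{pair}
Let $\alpha,\La>0$ and let $P=\PP+Q$ be a minimizer for $E_{1,1}$. Then $[D_Q,P]=0$, and the projector $P\chi_{[0,\infty)}(D_Q)$ has rank at most one. If $\alpha\le2/\pi$, there exist $\mu\in(0,m)$ and a unit vector $\psi_e$ such that $D_Q\psi_e=\mu\psi_e$ and
\[
P=\chi_{(-\infty,0)}(D_Q)+\kb{\psi_e}{\psi_e}-\kb{\Cha\psi_e}{\Cha\psi_e}.
\]
In that case $\pm\mu$ are simple eigenvalues of $D_Q$, which has no spectrum in $(-\mu,\mu)$.
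\end{theorem}

\begin{theorem}\label{nonrel}
There exist $\alpha_0,K>0$ such that, for $0<\alpha\le\alpha_0$ and for all $\La\ge1$, we have $m=g_0(0)\le g_1'(0)^2$ and
\[
\Big|E_{1,1}-2m-\frac{\alpha^2m}{g_1'(0)^2}\ECP\Big|\le K\frac{\alpha^3m}{g_1'(0)^2}\le K\alpha^3 .
\]
\end{theorem}

\begin{remark}
The value $4/\pi$ is the stability threshold of the \emph{bare} vacuum $\chi_{(-\infty,0)}(D_0)$ \cite{stab,HRS}. It plays no role for $\PP$, because the dressed operator $\D$ grows with $\alpha$. For $\alpha\ge4/\pi$ we take \eqref{energy} as the definition of the model, and we do not revisit the thermodynamic limit of \cite{mf}. For $\alpha>2/\pi$ we do not decide whether the rank in Theorem \ref{pair} is zero or one.
\end{remark}

\head{Remarks on the method}

The variational problem, and the trial states made of one pair, come from \cite{pos}. The perturbative analysis of that paper is replaced by three arguments.

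First, the mass component of \eqref{gap} provides a positive supersolution for $|\D|-\frac\alpha{2|x|}$ in Fourier space. This gives stability for all $\alpha$. A similar use of the gap equation is known in BCS theory \cite{HS,DGHL}.

Second, we prove $E_{1,1}<2m$ wherever the minimum of $\Et$ is located. If it lies on the sphere $|p|=\La$, the kinetic cost and the Coulomb gain of our trial states cancel at leading order, and we compute the next term.

Third, we use the concavity of the exchange term to show that weak limits of minimizing sequences are projectors. This adapts Lieb's variational principle \cite{Lvar}, and the ``no unfilled shells'' argument of \cite{BLLS}, to variations that preserve the symmetry and the parity.

\begin{notation}
The letter $K$ denotes absolute constants, and $K_*$ denotes constants that may depend on $\alpha$ and $\La$. We write $\|\cdot\|$ for the $L^2$ norm, $Q^{\pm\pm}:=\mathcal P^0_\pm Q\mathcal P^0_\pm$, and
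\[
N_f:=\kb ff-\kb{\Cha f}{\Cha f},\qquad \mathsf D[f]:=D(|f|^2,|f|^2).
\]
Kato's inequality is $|x|^{-1}\le\frac\pi2|\nabla|$.
\end{notation}

\section{Description of the model}

Theorem \ref{vacuum} and Propositions \ref{local}--\ref{parity} are proved in Section \ref{proofs}.

\subsection{The free vacuum}

The energy per unit volume \cite{mf} of a Hermitian matrix-valued symbol $-\frac12\le\gamma(p)\le\frac12$ is
\[
\mathcal T(\gamma):=\frac1{(2\pi)^3}\Big(\int_B\tr\big(D_0(p)\gamma(p)\big)dp-\kappa\iint_{B\times B}\frac{\tr(\gamma(p)\gamma(q))}{|p-q|^2}\,dp\,dq\Big).
\]

\begin{theorem}[Stability at every coupling]\label{vacuum}
For all $\alpha,\La>0$, Equation \eqref{gap} has exactly one solution whose first component is positive, and $\PP-\frac12=-\frac12n\cdot\Gamma$ is the unique minimizer of $\mathcal T$. This solution has the form \eqref{form}, with $g_0\ge1$ and $g_1(r)\ge r$. The functions $g$ and $n$ belong to $C^{3/4}(B)\cap H^1(B)$. Moreover
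\begin{equation}\label{hardy}
\psh f{|\D|f}-\frac\alpha2\int\frac{|f(x)|^2}{|x-y|}\,dx\ge\|f\|^2\qquad(f\in\hl,\ y\in\mathbb R^3).
\end{equation}
\end{theorem}

We may therefore write $n(p)=(\cos\theta,\,\sin\theta\;p/|p|)$ with $\theta=\theta(|p|)\in[0,\frac\pi2)$. By \eqref{form} we have $\Cha\D\Cha=-\D$, so $\Cha\PP\Cha=\PPP$.

\begin{proposition}\label{local}
Let $\alpha,\La>0$ and let $p_0\in B$ satisfy $\Et(p_0)=m$.
\begin{enumerate}
\item If $|p_0|<\La$, then $\Et(p)\le m+K_*|p-p_0|^{3/2}$ near $p_0$.
\item If $|p_0|=\La$, then for $|p|=\La(1-t)$ with $0<t<1$,
\[
\Et(p)\le m+2\pi\kappa\La\,\frac t{1-t}\log\frac2t+K_*t^{3/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{symbol}
Let $\alpha$ be smaller than a suitable absolute constant, and let $\La\ge1$. Then $v:=g_1'(0)\ge1$ and $m=g_0(0)\le\min(v^2,2\La)$. With $\ell:=m/v$, we have $\theta(r)\le2r/\ell$ on $[0,\La]$, and
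\begin{equation}\label{disp}
\big|\Et(p)^2-m^2-v^2|p|^2\big|\le K\alpha v^2|p|^2\qquad\text{for }|p|\le\min(2m,\La).
\end{equation}
\end{proposition}

\subsection{The BDF energy}

For self-adjoint $Q\in\mathfrak S_2$, consider the quadratic form
\[
\FF(Q):=\Tr(|\D|Q^2)-\frac\alpha2\ex Q^2 .
\]
Applying \eqref{hardy} to the columns of $Q(\cdot,y)$ and integrating over $y$, we get
\begin{equation}\label{coercive}
\hs Q^2\le\FF(Q)\le K_*\hs Q^2,\qquad\ex Q\le K_*\hs Q .
\end{equation}
In particular $\ex\cdot$ is weakly lower semi-continuous on $\mathfrak S_2$, and $R_Q\in\mathfrak S_2$ by duality. The Cauchy-Schwarz inequality gives
\begin{equation}\label{RQ}
|\psh h{R_Qf}|\le\ex Q\,D(|h|^2,|f|^2)^{1/2}.
\end{equation}

If $P=\PP+Q\in\mathscr N$, then $Q^2=Q^{++}-Q^{--}$. Hence
\[
\EE(Q)=\FF(Q)+\frac\alpha2D(\rho_Q,\rho_Q)\ge\hs Q^2,
\]
so the free vacuum is the unique global minimizer for every $\alpha$.

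Now let $P\in\MC$, that is, $\Cha Q\Cha=-Q$. Then $\Tr Q^{++}=-\Tr Q^{--}$, so $P\in\mathscr M$. Also $Q(x,y)=-M\overline{Q(x,y)}M$. This gives $\Cha D_Q\Cha=-D_Q$ and, since $\rho_Q$ is real, $\rho_Q=0$. Thus $\EE(Q)=\FF(Q)$ on $\MC$. If $X$ has finite rank and $P+X\in\mathscr N$, then $(Q+X)^2-Q^2=X^{++}-X^{--}$, and therefore
\begin{equation}\label{expand}
\FF(Q+X)=\FF(Q)+\Tr(D_QX)-\frac\alpha2\ex X^2 .
\end{equation}

\begin{remark}\label{direct}
The direct term is controlled for all $\alpha$, as in \cite[Lemma 1]{at}:
\[
D(\rho_X,\rho_X)^{1/2}\le K_*\big(\|X^{++}\|_{\mathfrak S_1}+\|X^{--}\|_{\mathfrak S_1}+\hs X\big).
\]
Indeed, $\widehat{\rho_X}(k)=(2\pi)^{-3/2}\int\tr\widehat X(p+k,p)\,dp$ is supported in $|k|\le2\La$. The diagonal blocks contribute a function bounded by their trace norms. The off-diagonal blocks contribute at most
\[
K\int|n(p+k)-n(p)|\,|\widehat X(p+k,p)|\,dp\le K_*|k|\Big(\int|\widehat X(p+k,p)|^2dp\Big)^{1/2},
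\]
because $n\in H^1(B)$. Take $X=Q'-Q$ with $\PP+Q\in\MC$ and $\PP+Q'\in\mathscr N$. Since $X^{++}-X^{--}=Q'^2-Q^2$, we obtain $\EE(Q')=\FF(Q')+\mathcal O(\hs{Q'-Q}^2)$ as $Q'\to Q$.
\end{remark}

\subsection{Structure of the variational set}

The parity is the $\mathbb Z_2$ index of Araki and Evans \cite{AE}. The next statement is essentially contained in \cite[Propositions 3--5]{pos}. We give a short proof, valid for all $\alpha$.

\begin{proposition}\label{parity}
The parity is constant along norm-continuous paths in $\MC$. Every $P\in\mathscr E_1$ can be written $P=e^A\PP e^{-A}$ with $A\in\mathfrak S_2$, $A^*=-A$ and $\Cha A\Cha=A$.
\end{proposition}

\subsection{Form of trial states}

With $\sigma_f(x):=f(x)^{\mathrm T}Mf(x)$, a direct computation gives
\begin{equation}\label{Nf}
\ex{N_f}^2=2\mathsf D[f]-2D(\sigma_f,\sigma_f)\le2\mathsf D[f].
\end{equation}
If $\psi\in\Ran\PPP$ is a unit vector, then $\PP+N_\psi\in\mathscr E_{-1}$.

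Conversely, let $P=\PP+Q\in\mathscr E_{-1}$. The space $\Ker(Q-1)=\Ran P\cap\Ran\PPP$ contains a unit vector $\psi$, and $Q\Cha\psi=-\Cha\psi$. So $Q=N_\psi+\gamma$ with $\gamma N_\psi=N_\psi\gamma=0$, and
\begin{equation}\label{split}
\FF(Q)\ge2\psh\psi{|\D|\psi}-\frac\alpha2\ex{N_\psi}^2+\FF(\gamma)-\alpha\ex{N_\psi}\ex\gamma .
\end{equation}

The following variations preserve the parity.

\begin{lemma}\label{rotate}
Let $P=\PP+Q\in\mathscr E_{-1}$. Let $a\in\Ran P$ and $b\in\Ker P$ be unit vectors with $b\perp\Cha a$. For every unit vector $c\in\operatorname{Span}(a,b)$,
\[
E_{1,1}\le\FF(Q)+2\psh c{D_Qc}-2\psh a{D_Qa}-\frac\alpha2\ex{N_c-N_a}^2 .
\]
\end{lemma}

\begin{proof}
The family $(a,b,\Cha a,\Cha b)$ is orthonormal, and on its span $P=\kb aa+\kb{\Cha b}{\Cha b}$. On this span, $P+N_c-N_a$ is the sum of $\kb cc$ and of the projector onto $\operatorname{Span}(\Cha a,\Cha b)\cap(\Cha c)^\perp$. Hence $P+N_c-N_a\in\MC$. Moving $c$ continuously to $a$ shows that this state is odd. Now apply \eqref{expand}, with $\Tr(D_QN_f)=2\psh f{D_Qf}$.
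\end{proof}

\section{Proof of the main theorems}

\subsection{Strategy and tools of the proof}

We follow the concentration-compactness scheme \cite{Lions}. The inequality $E_{1,1}<2m$ gives a non-zero weak limit, up to translations. Lemma \ref{rotate} shows that this limit is a projector, and Proposition \ref{parity} shows that it is odd.

For the upper bounds we use the first basis vector $e_1$ of $\mathbb C^4$ and the spinor
\[
u(p):=\frac{\PPP(p)e_1}{|\PPP(p)e_1|},\qquad\text{where}\quad|\PPP(p)e_1|^2=\frac{1+\cos\theta}2\ge\frac12 .
\]
It belongs to $C^{3/4}(B)$. Since $e_1^*u=\cos(\theta/2)$, we have $|u-e_1|\le\theta/2$. For $0\le\phi\in L^2(\mathbb R^3)$ we put
\[
F_\phi(k):=\int\phi(p)\phi(p+k)\,dp,\qquad I[\phi]:=\int\frac{F_\phi(k)^2}{|k|^2}\,dk,\qquad J[\phi]:=\int F_\phi(k)^2dk .
\]

\begin{lemma}\label{trial}
If $\phi\ge0$ is supported in $B$ and $\|\phi\|=1$, then
\[
E_{1,1}\le2\int\Et\phi^2-2\kappa I[\phi]+K_*J[\phi]^{5/6}.
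\]
\end{lemma}

\begin{proof}
Let $\widehat\psi:=\phi u$. Then
\[
\int|\psi|^2e^{-ik\cdot x}dx=\int\phi(p)\phi(p+k)\,u(p)^*u(p+k)\,dp .
\]
As $\operatorname{Re}u(p)^*u(p+k)=1-\frac12|u(p+k)-u(p)|^2$, the squared modulus of this integral is at least $(1-K_*|k|^{3/2})F_\phi(k)^2$.

Next, $M\overline{u(p)}\in\Ran\PP(-p)$, so $u(p)^{\mathrm T}Mu(-p)=0$. Therefore
\[
\Big|\int\sigma_\psi e^{-ik\cdot x}dx\Big|=\Big|\int\phi(p)\phi(k-p)\,u(p)^{\mathrm T}Mu(k-p)\,dp\Big|\le K_*|k|^{3/4}(\phi*\phi)(k).
\]
By \eqref{Nf},
\[
\FF(N_\psi)\le2\int\Et\phi^2-2\kappa I[\phi]+K_*\int\frac{F_\phi^2+(\phi*\phi)^2}{|k|^{1/2}}\,dk .
\]
Both $F_\phi$ and $\phi*\phi$ are bounded by $1$, and they have the same $L^2$ norm by Plancherel's theorem. It remains to split the last integral at $|k|=J[\phi]^{1/3}$.
\end{proof}

\subsection{Upper and lower bounds on $E_{1,1}$}

An odd state satisfies $\hs Q^2\ge2$, so $E_{1,1}\ge2$ by \eqref{coercive}. We now prove $E_{1,1}<2m$. In this subsection $\alpha$ and $\La$ are fixed, and $\Et(p_0)=m$.

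\head{Minimum inside the ball}

Assume $|p_0|<\La$, and let $\phi$ be the normalized indicator function of the ball of centre $p_0$ and small radius $\eps$. By scaling, $I[\phi]=c\eps$ and $J[\phi]=c'\eps^3$ with $c,c'>0$. Proposition \ref{local} and Lemma \ref{trial} give
\[
E_{1,1}\le2m-2\kappa c\eps+K_*\eps^{3/2},
\]
which is less than $2m$ for small $\eps$.

\head{Minimum on the boundary}

Assume $|p_0|=\La$. We write $p=(p',p_3)\in\mathbb R^2\times\mathbb R$. For a large parameter $L$, define $\Phi\ge0$ by
\[
\Phi(p)^2:=\frac{L^2}{2\pi}e^{L(p_3-1)}\,\mathbf 1\big(p_3\le1-\tfrac12|p'|^2\big),
\]
and put
\[
\Phi_1:=\Phi\,\mathbf 1(|p|\le1),\qquad\phi(p):=\frac{\Phi_1(p/\La)}{\La^{3/2}\|\Phi_1\|}.
\]
The paraboloid supporting $\Phi$ contains the unit ball. Its section at $p_3=1-s$ has area $2\pi s$, and the part of this section outside the ball has area at most $\pi s^2$. Hence
\begin{equation}\label{mass}
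\|\Phi\|=1,\qquad\|\Phi-\Phi_1\|^2\le L^{-1}.
\end{equation}
Let $\gE$ be Euler's constant. We use $\int_0^\infty e^{-x}\log x\,dx=-\gE$ and $\int_0^\infty xe^{-x}\log x\,dx=1-\gE$.

\paragraph{Kinetic energy.} After integration over the angles, the measure $\Phi_1^2\,dp$ has density at most $L(1-t)e^{-Lt}$ in the variable $t=1-|p|$. By Proposition \ref{local} and \eqref{mass},
\begin{align}
\int(\Et-m)\phi^2&\le\frac1{1-L^{-1}}\int_0^1Le^{-Lt}\Big(2\pi\kappa\La\,t\log\frac2t+K_*t^{3/2}\Big)dt\notag\\
&=\frac{2\pi\kappa\La}L\big(\log L+\gE+\log2-1+o(1)\big).\label{kin}
\end{align}

\paragraph{Coulomb energy.} The points $p\pm k/2$ both lie in the paraboloid if and only if
\[
p_3\le1-\tfrac12|p'|^2-\tfrac18|k'|^2-\tfrac12|k_3+p'\cdot k'| .
\]
We integrate $\Phi(p-k/2)\Phi(p+k/2)$ first in $p_3$ and then in $p'$. With $y:=L|k'|^2$ and $s:=Lk_3$, this gives
\[
F_\Phi(k)=e^{-y/8}\Theta(s,y),\qquad\Theta(s,y):=\int_{\mathbb R}e^{-|s+\sqrt y\,\zeta|/2}\,\frac{e^{-\zeta^2/2}}{\sqrt{2\pi}}\,d\zeta .
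\]
Thus $\Theta(\cdot,y)$ is the convolution of $e^{-|s|/2}$ with a Gaussian of variance $y$. We have $0\le\Theta\le1$ and
\begin{equation}\label{Theta}
\int\Theta\,ds=4,\qquad\int\big|\Theta^2-e^{-|s|}\big|\,ds\le4\sqrt y,\qquad\int\Theta^2ds=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-yz^2}\,dz}{(z^2+\frac14)^2}\le2 .
\end{equation}
The second relation holds because $e^{-|s|/2}$ has total variation $2$, and the third is Plancherel's theorem. Since $dk=\pi L^{-2}dy\,ds$, we get $J[\Phi]\le8\pi L^{-2}$ and
\[
I[\Phi]=\frac\pi L\int_0^\infty\!\!\int_{\mathbb R}\frac{e^{-y/4}\,\Theta(s,y)^2}{y+s^2/L}\,ds\,dy=\frac\pi L(I_1+I_2),
\]
where $I_1$ and $I_2$ are obtained by replacing $\Theta^2$ with $e^{-|s|}$ and with $\Theta^2-e^{-|s|}$ respectively.

For $\delta>0$ we have
\[
\int_0^\infty\frac{e^{-y/4}}{y+\delta}\,dy\ge\int_{\delta/4}^\infty\frac{e^{-x}}x\,dx\ge\log\frac4\delta-\gE .
\]
Hence
\[
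I_1\ge\int_{\mathbb R}e^{-|s|}\Big(\log\frac{4L}{s^2}-\gE\Big)ds=2\log L+4\log2+2\gE .
\]
By \eqref{Theta}, dominated convergence and Frullani's integral,
\begin{align*}
\lim_{L\to\infty}I_2&=\frac1{2\pi}\int_{\mathbb R}\frac{dz}{(z^2+\frac14)^2}\int_0^\infty e^{-y/4}\,\frac{e^{-yz^2}-1}y\,dy\\
&=-\frac4\pi\int_{\mathbb R}\frac{\log(1+x^2)}{(1+x^2)^2}\,dx=2-4\log2 .
\end{align*}
So $I[\Phi]\ge\frac{2\pi}L(\log L+\gE+1+o(1))$.

It remains to pass from $\Phi$ to $\phi$. By \eqref{mass}, $0\le F_\Phi-F_{\Phi_1}\le2L^{-1/2}$. Therefore
\begin{align*}
I[\Phi]-I[\Phi_1]&\le\frac4{\sqrt L}\int\frac{F_\Phi}{|k|^2}\,dk
\le\frac{4\pi}{L^{3/2}}\int_0^\infty e^{-y/8}\min\Big(\frac4y,\pi\sqrt{\frac Ly}\Big)dy
=\mathcal O\Big(\frac{\log L}{L^{3/2}}\Big).
\end{align*}
After scaling, we obtain
\begin{equation}\label{coul}
I[\phi]\ge\frac{2\pi\La}L\big(\log L+\gE+1+o(1)\big),\qquad J[\phi]=\mathcal O(L^{-2}).
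\end{equation}

\paragraph{Conclusion.} We insert \eqref{kin} and \eqref{coul} in Lemma \ref{trial}. The terms $\log L+\gE$ cancel, and
\[
E_{1,1}\le2m-\frac{\alpha\La}{\pi L}\big(2-\log2+o(1)\big).
\]
This is less than $2m$ for large $L$.

\subsection{Existence of a minimizer for $E_{1,1}$}\label{existence}

Let $P_j=\PP+Q_j\in\mathscr E_{-1}$ be any minimizing sequence. By \eqref{coercive}, $(Q_j)$ is bounded in $\mathfrak S_2$.

\paragraph{Step 1: there is a non-zero weak limit.} Choose unit vectors $\psi_j\in\Ker(Q_j-1)$. For every $R>0$,
\[
\mathsf D[\psi_j]\le2\pi R^2\|\psi_j\|_{L^\infty}^2+R^{-1}.
\]
Suppose that $\|\psi_j\|_{L^\infty}\to0$ along a subsequence. Then $\ex{N_{\psi_j}}\to0$ by \eqref{Nf}. As $\FF\ge0$, \eqref{split} gives $E_{1,1}\ge2m$, which is false.

Translations preserve $\FF$ and $\mathscr E_{-1}$, so we may assume $\inf_j|\psi_j(0)|>0$. After extraction, $\psi_j\rightharpoonup\psi$ in $\hl$ and $Q_j\rightharpoonup Q$ in $\mathfrak S_2$. Point evaluations are continuous on $\hl$, hence $\psi\ne0$. The operator $P:=\PP+Q$ satisfies
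\[
0\le P\le1,\qquad\Cha P\Cha=1-P,\qquad P\ge\kb\psi\psi .
\]
Since $\PP\psi=0$, we conclude that $Q\ne0$.

\paragraph{Step 2: the limit is a projector.} Assume that it is not. The essential spectrum of $P$ is $\{0,1\}$, so $P$ has an eigenvalue $\lambda\in(0,1)$. We claim that there is a unit vector $f$ with
\[
Pf=\lambda f,\qquad f\perp\Cha f .
\]
If $\lambda\ne\frac12$, any unit eigenvector will do, because $P\Cha f=(1-\lambda)\Cha f$.

For $\lambda=\frac12$ we use the homotopy invariance of the mod $2$ index \cite{AS}. For $s\in[0,1]$, the spectrum of $\PP+sQ$ in $(0,1)$ is discrete and symmetric about $\frac12$, with multiplicities. So $\dim\Ker(\PP+sQ-\frac12)$ has the same parity as the number of eigenvalues in any interval $(\frac12-\eps,\frac12+\eps)$, $0<\eps<\frac12$. This parity is locally constant in $s$, and it is even at $s=0$. Hence the $\Cha$-invariant space $\Ker(P-\frac12)$ has dimension at least two. It contains orthonormal vectors $e,e'$ fixed by $\Cha$, and we take $f=(e+ie')/\sqrt2$.

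Let $\lambda_j:=\psh f{P_jf}$, which tends to $\lambda$. For large $j$, define the unit vectors
\[
a_j:=\frac{P_jf}{\sqrt{\lambda_j}},\qquad b_j:=\frac{(1-P_j)f}{\sqrt{1-\lambda_j}},\qquad h_j:=\frac{(P_j-\lambda_j)f}{\sqrt{\lambda_j(1-\lambda_j)}}.
\]
We have $0=\psh f{\Cha f}=2\sqrt{\lambda_j(1-\lambda_j)}\,\psh{b_j}{\Cha a_j}$, so Lemma \ref{rotate} applies to $P_j,a_j,b_j$. Both $f$ and $h_j$ belong to $\operatorname{Span}(a_j,b_j)$, and
\[
a_j=\sqrt{\lambda_j}\,f+\sqrt{1-\lambda_j}\,h_j,\qquad h_j\rightharpoonup0 .
\]

Because of the cut-off, $h_j\to0$ pointwise and boundedly. The potential $|f|^2*|x|^{-1}$ is bounded and vanishes at infinity, so $D(|h_j|^2,|f|^2)\to0$. By \eqref{RQ} we get $\psh{h_j}{D_{Q_j}f}\to0$, and therefore
\[
\psh{a_j}{D_{Q_j}a_j}=\lambda_j\psh f{D_{Q_j}f}+(1-\lambda_j)\psh{h_j}{D_{Q_j}h_j}+o(1).
\]
We can thus choose $c_j\in\{f,h_j\}$ with $\psh{c_j}{D_{Q_j}c_j}\le\psh{a_j}{D_{Q_j}a_j}+o(1)$. As $\FF(Q_j)\to E_{1,1}$, Lemma \ref{rotate} yields $\ex{N_{c_j}-N_{a_j}}\to0$.

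On the other hand, $N_{a_j}\rightharpoonup\lambda N_f$ and $N_{h_j}\rightharpoonup0$ in $\mathfrak S_2$. By weak lower semi-continuity,
\[
\liminf_j\ex{N_{c_j}-N_{a_j}}\ge\min(\lambda,1-\lambda)\ex{N_f}>0 .
\]
This contradiction shows that $P\in\MC$.

\paragraph{Step 3: the limit is odd, and the convergence is strong.} Let $X_j:=Q_j-Q=P_j-P$. Projectors that converge weakly to a projector converge strongly, so $X_j\to0$ in the strong operator topology. Since $\FF$ is a bounded quadratic form and $X_j\rightharpoonup0$ in $\mathfrak S_2$,
\begin{equation}\label{pyth}
E_{1,1}=\FF(Q)+\lim_j\FF(X_j).
\end{equation}

Suppose that $P$ is even, and write $P=e^A\PP e^{-A}$ as in Proposition \ref{parity}. The path $s\mapsto e^{-sA}P_je^{sA}$ stays in $\MC$, so
\[
e^{-A}P_je^A=\PP+e^{-A}X_je^A\in\mathscr E_{-1}.
\]
As $e^A-1\in\mathfrak S_2$, we have $\hs{X_j(e^A-1)}\to0$, hence $\hs{e^{-A}X_je^A-X_j}\to0$. It follows that $\lim_j\FF(X_j)\ge E_{1,1}$. Then \eqref{pyth} gives $\FF(Q)\le0$, which contradicts \eqref{coercive} and Step 1.

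So $P$ is odd and $\FF(Q)\ge E_{1,1}$. By \eqref{pyth} and \eqref{coercive}, $P$ is a minimizer and $\hs{X_j}\to0$.

\paragraph{Step 4: minimizers are critical points.} Let $P=\PP+Q$ be any minimizer and $Z:=[P,D_Q]$. Then $Z^*=-Z$ and $\Cha Z\Cha=Z$. If $A=-A^*$ has finite rank, \eqref{expand} gives
\begin{equation}\label{deriv}
\frac d{ds}\FF(e^{sA}Pe^{-sA}-\PP)\Big|_{s=0}=\Tr(AZ).
\end{equation}
Take $A=\kb e{e'}-\kb{e'}e$, where $e$ and $e'$ are fixed by $\Cha$. The path then stays in $\mathscr E_{-1}$, so $0=\Tr(AZ)=2\psh{e'}{Ze}$. Such vectors span $\hl$, hence $Z=0$.

The left side of \eqref{deriv} is continuous in $A\in\mathfrak S_2$, so it vanishes for every skew-adjoint $A\in\mathfrak S_2$. The corresponding vectors $[A,P]$ form the tangent space of $\mathscr M$ at $P$. By Remark \ref{direct}, $P$ is a critical point of $\EE$ on $\mathscr M$. Theorem \ref{main} is proved.\qed

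\subsection{Proof of Theorems \ref{pair} and \ref{nonrel}}

\head{Form of a minimizer}

We have just proved $[D_Q,P]=0$. The next argument is a finite version of the Hessian argument of \cite{pos}. Let $a,a'\in\Ran P$ be orthonormal. Lemma \ref{rotate} with $b=c=\Cha a'$ gives
\begin{equation}\label{two}
\psh a{D_Qa}+\psh{a'}{D_Qa'}\le-\frac\alpha4\ex{N_a+N_{a'}}^2<0 .
\end{equation}
Hence $P\chi_{[0,\infty)}(D_Q)$ has rank at most one.

Now let $\alpha\le2/\pi$. We use the following fact \cite[Section 2.1]{ptf}. If two projectors differ by an element of $\mathfrak S_2$, and if $A\in\mathfrak S_2$ has trace-class diagonal blocks for one of them, then it has trace-class diagonal blocks for the other, and the two generalized traces of $A$ agree. For $A=D_QQ$ this gives
\[
\Tr_P(D_QQ)=\Tr(|\D|Q^2)-\alpha\ex Q^2>0,
\]
where we used Kato's inequality and $\Et(p)>|p|$.

We have $PQP\ge0$ and $(1-P)Q(1-P)\le0$. If $D_Q$ were non-positive on $\Ran P$, it would be non-negative on $\Ker P$ by symmetry, and $\Tr_P(D_QQ)$ would be non-positive. So the range of $P\chi_{[0,\infty)}(D_Q)$ is spanned by a unit eigenvector $\psi_e$ with eigenvalue $\mu>0$.

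By \eqref{two}, $\psh a{D_Qa}<-\mu$ for every unit vector $a\in\Ran P\cap\psi_e^\perp$. By symmetry, $\psh b{D_Qb}>\mu$ for every unit vector $b\in\Ker P\cap(\Cha\psi_e)^\perp$, and $D_Q\Cha\psi_e=-\mu\Cha\psi_e$. This proves the formula for $P$ and the statements on the spectrum. Finally, \eqref{expand} gives
\[
0\le\FF(Q-N_{\psi_e})\le E_{1,1}-2\mu,
\]
so $\mu<m$. Theorem \ref{pair} is proved.\qed

\head{Expansion of the energy: upper bound}

From now on $\alpha$ is small, $\La\ge1$, and $v,\ell$ are as in Proposition \ref{symbol}. Note that $\ell\le m\le2\La$. Put $\eta:=\alpha m/v^2\le\alpha\ell$. We must prove
\[
|E_{1,1}-2m-\alpha\eta\ECP|\le K\alpha^2\eta .
\]

As in \cite{pos}, we start from a minimizer $\phi_{\mathrm{CP}}\in H^1$ for $\ECP$, which exists by \cite{L}. Let
\[
\phi_\eta(x):=\eta^{3/2}\phi_{\mathrm{CP}}(\eta x),\qquad\psi_0:=\phi_\eta e_1,\qquad\widehat\psi:=c\,\mathbf 1(|p|\le\ell/2)\,\widehat{\phi_\eta}\,u,
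\]
where $c>0$ normalizes $\psi$. We have $|u-e_1|\le|p|/\ell$ and $\|\nabla\phi_\eta\|\le K\alpha\ell$. Hence $1\le c\le1+K\alpha^2$ and $\|\psi-\psi_0\|\le K\alpha$. By Kato's inequality,
\[
\ex{N_\psi-N_{\psi_0}}\le2D(|\psi-\psi_0|^2,|\psi|^2)^{1/2}+2D(|\psi-\psi_0|^2,|\psi_0|^2)^{1/2}\le K\alpha\sqrt\eta .
\]
Since $\sigma_{\psi_0}=0$, we have $\ex{N_{\psi_0}}^2=2\eta\,\mathsf D[\phi_{\mathrm{CP}}]$. On the support of $\widehat\psi$, \eqref{disp} gives $2(\Et-m)\le(1+K\alpha)v^2|p|^2/m$. As $v^2\eta^2/m=\alpha\eta$, we conclude that
\[
E_{1,1}\le\FF(N_\psi)\le2m+\alpha\eta\,(\ECP+K\alpha).
\]

\head{Expansion of the energy: lower bound}

Decompose a minimizer as $Q=N_\psi+\gamma$, as in \eqref{split}. By Kato's inequality, $\FF(\gamma)\ge(\frac2\pi-\frac\alpha2)\ex\gamma^2$. Minimizing over $\ex\gamma$ in \eqref{split} and using \eqref{Nf}, we get
\begin{equation}\label{low}
0>E_{1,1}-2m\ge\tau-\alpha(1+K\alpha)\mathsf D[\psi],\qquad\tau:=\int\omega|\widehat\psi|^2,\qquad\omega:=2(\Et-m).
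\end{equation}

Let $\chi(p):=(1-|p|^2/\ell^2)_+$. We claim that on $B$
\begin{equation}\label{omega}
\omega\ge(1-K\alpha)\frac{v^2|p|^2}m\,\chi,\qquad K\omega\ge(1-\chi)\max(m,|p|).
\end{equation}
For $|p|\le\ell$, \eqref{disp} gives $\Et\le m(1+|p|^2/\ell^2)$, and so
\[
\omega=\frac{2(\Et^2-m^2)}{\Et+m}\ge\frac{(1-K\alpha)v^2|p|^2}{m\,(1+|p|^2/(2\ell^2))},
\]
which implies both bounds. For $\ell\le|p|\le2m$, \eqref{disp} gives $\Et^2\ge\frac32m^2$. For $|p|\ge2m$, we have $\omega\ge2(|p|-m)\ge|p|$. This proves \eqref{omega}.

Write $\psi=\psi_1+\psi_2$ with $\widehat{\psi_1}=\chi\widehat\psi$, and $\tau=\tau_1+\tau_2$ with $\tau_1=\int\chi\omega|\widehat\psi|^2$. Kato's inequality gives $\mathsf D[f]\le\frac\pi2\|f\|^2\psh f{|\nabla|f}$. Together with \eqref{omega} and $v\ge1$, this yields
\[
\tau_1\ge(1-K\alpha)\frac{v^2}m\|\nabla\psi_1\|^2,\qquad\mathsf D[\psi_1]\le K\sqrt{m\tau_1},\qquad\mathsf D[\psi_2]\le K\tau_2\min\Big(1,\frac{\tau_2}m\Big).
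\]
For $\eps>0$ we have $|\psi|^2\le(1+\eps)|\psi_1|^2+(1+\eps^{-1})|\psi_2|^2$. By the Cauchy-Schwarz inequality for $D$,
\[
\mathsf D[\psi]\le(1+\eps)^3\mathsf D[\psi_1]+(1+\eps^{-1})^3\mathsf D[\psi_2].
\]

First take $\eps=1$. Then \eqref{low} gives $\tau\le K\alpha(\sqrt{m\tau}+\tau)$. So $\tau\le K\alpha^2m$, and $\mathsf D[\psi_2]\le K\alpha^2\tau_2$.

Next take $\eps=K_1\alpha$, with $K_1$ a large absolute constant. The contribution of $\mathsf D[\psi_2]$ to \eqref{low} is then absorbed by $\tau_2$, and
\[
E_{1,1}-2m\ge(1-K\alpha)\frac{v^2}m\|\nabla\psi_1\|^2-\alpha(1+K\alpha)\mathsf D[\psi_1].
\]
By scaling and $|\nabla|f||\le|\nabla f|$, for $s,t>0$ and $\|f\|\le1$ we have $s\|\nabla f\|^2-t\,\mathsf D[f]\ge t^2s^{-1}\ECP$. Hence $E_{1,1}-2m\ge\alpha\eta\,(\ECP-K\alpha)$. With Proposition \ref{symbol}, this proves Theorem \ref{nonrel}.\qed

\section{Proofs of the results on the vacuum and the variational set}\label{proofs}

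\subsection{On the operator $\D$: Theorem \ref{vacuum}, Propositions \ref{local} and \ref{symbol}}

\noindent\textbf{Proof of Theorem \ref{vacuum}}

\paragraph{Existence.} The operator $T$ is compact and self-adjoint on $L^2(B)$. Hence
\[
\mathcal A(n):=\int_Bd\cdot n+\frac\kappa2\psh n{Tn}
\]
has a maximizer on the weakly compact convex set $\{n\in L^2(B,\mathbb R^4),\ |n|\le1\}$. Replacing the first component $n_0$ by $|n_0|$ does not decrease $\mathcal A$, so we may assume $n_0\ge0$. The first component of $g:=d+\kappa Tn$ is then at least $1$. Maximality gives $\int g\cdot(n'-n)\le0$ for every admissible $n'$. This means $n=g/|g|$.

\paragraph{Regularity.} Let now $g$ be any solution with positive first component. By \eqref{gap}, this component is at least $1$. Splitting the integral at $|q-p|=2|p-\tilde p|$, we find
\[
\int_B\big||p-q|^{-2}-|\tilde p-q|^{-2}\big|\,dq\le K_*|p-\tilde p|\log\big(2+|p-\tilde p|^{-1}\big).
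\]
So $g\in C^{3/4}(B)$. Moreover $Tn=2\pi^2|\nabla|^{-1}(\mathbf 1_Bn)$ has its gradient in $L^2$, so $g\in H^1(B)$. As $|g|\ge1$, the same properties hold for $n$.

\paragraph{Proof of \eqref{hardy}.} The first component of \eqref{gap} is $\kappa Tn_0=\Et n_0-1$, with $0<n_0\le1$. For any vector-valued $\varphi\in L^2(B)$,
\[
2|\varphi(p)||\varphi(q)|\le|\varphi(p)|^2\frac{n_0(q)}{n_0(p)}+|\varphi(q)|^2\frac{n_0(p)}{n_0(q)} .
\]
Therefore
\begin{equation}\label{schur}
\kappa\psh\varphi{T\varphi}\le\int_B\frac{\kappa Tn_0}{n_0}|\varphi|^2=\int_B\Big(\Et-\frac1{n_0}\Big)|\varphi|^2\le\int_B(\Et-1)|\varphi|^2 .
\end{equation}
In Fourier space, the compression of $\frac\alpha{2|x|}$ to $\hl$ is $\kappa T$. So \eqref{schur} is \eqref{hardy} for $y=0$, and the general case follows by translation.

\paragraph{Uniqueness.} Let $\gamma^0:=-\frac12n\cdot\Gamma$, and let $\gamma=\gamma^0+\delta$ be admissible for $\mathcal T$. The condition $0\le\PP(p)+\delta(p)\le1$ gives $\delta^2\le\delta^{++}-\delta^{--}$, hence $\tr(\D\delta)\ge\Et\tr\delta^2$. By \eqref{gap} and \eqref{schur},
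\[
(2\pi)^3\big(\mathcal T(\gamma)-\mathcal T(\gamma^0)\big)=\int_B\tr(\D\delta)-\kappa\psh\delta{T\delta}\ge\int_B\tr\delta^2 .
\]
So $\gamma^0$ is the unique minimizer of $\mathcal T$. In particular $n$ and $g$ are unique.

\paragraph{Form of the solution.} By uniqueness, $g$ is covariant under $\mathrm O(3)$. This gives \eqref{form}, and $n=(\cos\theta,\sin\theta\;p/|p|)$ with $|\theta|<\frac\pi2$ and $\theta(0)=0$. Integrating over the angles in \eqref{gap}, we get
\begin{equation}\label{radial}
\begin{aligned}
g_0(r)&=1+\frac\alpha{2\pi}\int_0^\La k_0(s/r)\cos\theta(s)\,ds,\\
g_1(r)&=r+\frac\alpha{2\pi}\int_0^\La k_1(s/r)\sin\theta(s)\,ds,
\end{aligned}
\qquad k_i(x):=\int_{-1}^1\frac{x^2t^i\,dt}{1+x^2-2xt}>0 .
\end{equation}
Since $k_1>0$, replacing $\theta$ by $|\theta|$ does not decrease the quadratic term of $\mathcal A$. It strictly increases the linear term unless $\theta\ge0$. As $n$ maximizes $\mathcal A$, we have $\theta\ge0$, and so $g_1(r)\ge r$.\qed

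\medskip

The kernels in \eqref{radial} are explicit:
\[
k_0(x)=x\log\frac{1+x}{|1-x|},\qquad k_1(x)=\frac{1+x^2}2\log\frac{1+x}{|1-x|}-x .
\]
Both are locally integrable and $\mathcal O(x^2)$ at $0$. At infinity, $k_0=2+\mathcal O(x^{-2})$ and $k_1=\frac4{3x}+\mathcal O(x^{-3})$. A primitive of $k_0-2$ is $\frac{x^2-1}2\log\frac{1+x}{|1-x|}-x$. It follows that $\int_0^\infty(k_0-2)=0$ and that, for $r=|p|<\La$,
\begin{equation}\label{U}
U(p):=\int_B\frac{dq}{|p-q|^2}=2\pi\La+\pi\frac{\La^2-r^2}r\log\frac{\La+r}{\La-r}.
\end{equation}

\medskip

\noindent\textbf{Proof of Proposition \ref{local}}

Let $h(q):=1-n(p_0)\cdot n(q)=\frac12|n(q)-n(p_0)|^2$, so that $0\le h(q)\le K_*|q-p_0|^{3/2}$. Taking the scalar product of \eqref{gap} with $n(p_0)$, we get
\[
W(p):=\Et(p)-\kappa U(p)=\Et(p)h(p)+n(p_0)\cdot d(p)-\kappa Th(p).
\]
Put $z:=p-p_0$, and expand $|p-q|^{-2}$ to first order in $z$ inside $Th(p)$. In the region $|q-p_0|\le2|z|$, the kernel and its Taylor polynomial both contribute $\mathcal O(|z|^{5/2})$. Outside this region the remainder is at most $K|z|^2|q-p_0|^{-4}$, and $h(q)|q-p_0|^{-4}$ is integrable on $B$. Hence, for $p\in B$,
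\begin{gather*}
|W(p)-W(p_0)-\xi\cdot z|\le K_*|z|^{3/2},\\
\xi:=\sin\theta(|p_0|)\frac{p_0}{|p_0|}+2\kappa\int_Bh(q)\frac{p_0-q}{|p_0-q|^4}\,dq,
\end{gather*}
where the first term of $\xi$ is zero if $p_0=0$.

If $|p_0|<\La$, then $U$ is smooth near $p_0$. So $\Et$ has a first order expansion at $p_0$ with remainder $\mathcal O(|z|^{3/2})$, and its linear term vanishes by minimality.

If $|p_0|=\La$, then $p_0\cdot(p_0-q)\ge0$ for all $q\in B$, so $\xi\cdot p_0\ge0$. Therefore $W((1-t)p_0)\le W(p_0)+K_*t^{3/2}$. By \eqref{U},
\[
U((1-t)p_0)-U(p_0)\le2\pi\La\frac t{1-t}\log\frac2t .
\]
Since $\Et$ is radial, the result follows.\qed

\begin{remark}
The minimum of $\Et$ is not always at the origin. For fixed $\alpha$ and $\La\to0$, \eqref{gap} gives $g_1=\mathcal O(\La)$ and $\Et=1+\kappa U+\mathcal O(\La^2)$. Hence, for $|p|=\La$,
\[
\Et(0)-\Et(p)=\frac{\alpha\La}{2\pi}+\mathcal O(\La^2)>0 .
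\]
So the identity $m=g_0(0)$, conjectured in \cite[Section 2.1]{at} for all $\alpha<4/\pi$, fails for small cut-offs.
\end{remark}

\medskip

\noindent\textbf{Proof of Proposition \ref{symbol}}

Define the non-increasing functions
\[
G(r):=1+\frac\alpha\pi\int_r^\La\cos\theta(s)\,ds,\qquad V(r):=1+\frac{2\alpha}{3\pi}\int_r^\La\sin\theta(s)\,\frac{ds}s .
\]
By H\"older continuity, $V(0)$ is finite. Let $m_0:=g_0(0)=G(0)$. Then $m_0\le1+\alpha\La/\pi\le2\La$. By \eqref{radial},
\begin{align}
\frac{g_1(r)}r-V(r)&=\frac\alpha{2\pi}\int_0^{\La/r}\Big(k_1(x)-\frac4{3x}\mathbf 1_{x>1}\Big)\sin\theta(rx)\,dx,\label{g1}\\
g_0(r)-m_0&=\frac{\alpha r}{2\pi}\int_0^\infty\big(2-k_0(x)\big)w(rx)\,dx,\qquad w:=1-\mathbf 1_{[0,\La]}\cos\theta .\label{g0}
\end{align}
Both kernels are integrable on $(0,\infty)$, and $0\le w\le1$. Hence
\begin{equation}\label{first}
|g_1(r)/r-V(r)|\le K\alpha,\qquad|g_0(r)-m_0|\le K\alpha r .
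\end{equation}
By dominated convergence in \eqref{g1}, $v=g_1'(0)=V(0)\ge1$.

\paragraph{Proof of \eqref{disp}.} Set $\ell:=m_0/v$; we will see that $m_0=m$. For $r\le\ell$, \eqref{first} gives $\theta\le\tan\theta=g_1/g_0\le2r/\ell$. The bound $\theta\le2r/\ell$ is trivial for $r\ge\ell$. Since $\La\ge\ell/2$, we obtain $w(s)\le\min(1,4s^2/\ell^2)$ for all $s>0$. We insert this in \eqref{g0} when $r\le\ell$, and use \eqref{first} when $r\ge\ell$. This gives
\[
|g_0(r)-m_0|\le K\alpha r^2/\ell .
\]

Let $r\le\min(2m_0,\La)$. Then $|g_0(r)^2-m_0^2|\le K\alpha vr^2$. Moreover $r/\ell\le2v$, so
\[
0\le v-V(r)\le K\alpha\int_0^r\min\Big(1,\frac s\ell\Big)\frac{ds}s\le K\alpha\big(1+\log(2v)\big)\le K\alpha v .
\]
With \eqref{first}, this yields $|g_1(r)^2-v^2r^2|\le K\alpha v^2r^2$. We have proved \eqref{disp} with $m_0$ in place of $m$. In particular $\Et\ge m_0$ for $|p|\le2m_0$. For $|p|\ge2m_0$ we have $\Et\ge|p|>m_0$. Hence $m=m_0$.

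\paragraph{Proof of $m\le v^2$.} For $0<r\le\La$, let
\[
H(r):=\sup_{0<s\le\La}g_0(s)\min(1,s/r)<\infty .
\]
As $\Et\ge|p|$, we have $\cos\theta(s)\le g_0(s)/s\le H(r)\max(1,r/s)/s$. The function
\[
|k_0(x)-2\cdot\mathbf 1_{x>1}|\,\frac{\max(1,1/x)}x
\]
is integrable on $(0,\infty)$. So \eqref{radial} gives $g_0\le G+K\alpha H$ on $(0,\La]$. The same bound on $\cos\theta$, and the definition of $H$, give
\[
G(s)\min(1,s/r)\le G(r)+\frac\alpha\pi H(r),\qquad H(s)\min(1,s/r)\le H(r).
\]
Combining these three inequalities, we find $H\le G+K\alpha H$. Hence $g_0\le H\le(1+K\alpha)G$. With \eqref{first}, we obtain at $r=|p|$
\[
-\frac{G'}G=\frac{\alpha g_0}{\pi\Et G}\le(1+K\alpha)\frac\alpha{\pi\Et},\qquad
-\frac{V'}V=\frac{2\alpha g_1}{3\pi\Et rV}\ge(1-K\alpha)\frac{2\alpha}{3\pi\Et}.
\]
For small $\alpha$ it follows that $-G'/G\le-2V'/V$. Since $G(\La)=V(\La)=1$, integration gives $m=G(0)\le V(0)^2=v^2$.\qed

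\subsection{On the set $\MC$: Proposition \ref{parity}}

Let $P=\PP+Q\in\MC$ and $Y:=1-P-\PP$. We use the classical identities $QY=-YQ$ and $Q^2+Y^2=1$ for a pair of projectors \cite{ASS}.

Both $Q$ and $Y$ anticommute with $\Cha$. So the antilinear map $\Cha Y$ commutes with $Q$, and $(\Cha Y)^2=-(1-Q^2)$. For $0<\lambda<1$, the finite-dimensional space $\Ker(Q-\lambda)$ thus carries an antilinear map whose square is a negative number. Taking determinants shows that its dimension is even. Hence, for every $t\in(0,1)$,
\[
\dim\Ker(Q-1)\equiv\operatorname{rank}\chi_{(t,\infty)}(Q)\pmod2 .
\]
If $t\notin\sigma(Q)$, the right side is unchanged by small perturbations of $Q$ in norm. So the parity is locally constant.

Now let $P$ be even. The finite-dimensional space $\mathfrak k:=\Ker Y=\Ker(Q-1)\oplus\Ker(Q+1)$ is invariant under $P$, $\PP$ and $\Cha$. We define $A$ separately on $\mathfrak k^\perp$ and on $\mathfrak k$.

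On $\mathfrak k^\perp$, let $S:=1-2P$, $S_0:=1-2\PP$ and $O:=SS_0$. The unitary operator $O$ commutes with $\Cha$ and satisfies $S_0OS_0=O^{-1}$. Moreover $O-1=-2QS_0$ is Hilbert-Schmidt, and $O+1=2YS_0$ is invertible. Let $A:=\frac12\log O$, with the principal branch. Then $A\in\mathfrak S_2$, $A^*=-A$, $\Cha A\Cha=A$ and $S_0AS_0=-A$. Therefore $e^AS_0e^{-A}=e^{2A}S_0=S$.

On $\mathfrak k$, choose an orthonormal basis $(a_1,b_1,\dots,a_r,b_r)$ of $\Ker(Q-1)$, and let
\[
X:=\sum_{i=1}^r\big(\kb{a_i}{\Cha b_i}-\kb{b_i}{\Cha a_i}\big),\qquad A:=\frac\pi2(X-X^*).
\]
We have $\Cha X\Cha=-X^*$, so $\Cha A\Cha=A$. Since $(X-X^*)^2=-1$ on $\mathfrak k$, we get $e^A=X-X^*$. This operator maps $\Ker(Q+1)=\mathfrak k\cap\Ran\PP$ onto $\Ker(Q-1)=\mathfrak k\cap\Ran P$, as required.\qed

{\small
\begin{thebibliography}{99}
\bibitem{AE} H. Araki and D. E. Evans. On a $C^*$-algebra approach to phase transition in the two-dimensional Ising model. \emph{Comm. Math. Phys.} 91 (1983).
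\bibitem{AS} M. F. Atiyah and I. M. Singer. Index theory for skew-adjoint Fredholm operators. \emph{Publ. Math. IH\'ES} 37 (1969).
\bibitem{ASS} J. Avron, R. Seiler and B. Simon. The index of a pair of projections. \emph{J. Funct. Anal.} 120 (1994).
\bibitem{stab} V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop. On the stability of the relativistic electron-positron field. \emph{Comm. Math. Phys.} 201 (1999).
\bibitem{BLLS} V. Bach, E. H. Lieb, M. Loss and J. P. Solovej. There are no unfilled shells in unrestricted Hartree-Fock theory. \emph{Phys. Rev. Lett.} 72 (1994).
\bibitem{CI} P. Chaix and D. Iracane. From quantum electrodynamics to mean-field theory I. The Bogoliubov-Dirac-Fock formalism. \emph{J. Phys. B} 22 (1989).
\bibitem{DGHL} A. Deuchert, A. Geisinger, C. Hainzl and M. Loss. Persistence of translational symmetry in the BCS model with radial pair interaction. \emph{Ann. Henri Poincar\'e} 19 (2018). arXiv:1612.03303.
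\bibitem{ptf} C. Hainzl, M. Lewin and \'E. S\'er\'e. Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation. \emph{Comm. Math. Phys.} 257 (2005). arXiv:math-ph/0403005.
\bibitem{at} C. Hainzl, M. Lewin and \'E. S\'er\'e. Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics. \emph{Arch. Ration. Mech. Anal.} 192 (2009). arXiv:math-ph/0606001.
\bibitem{mf} C. Hainzl, M. Lewin and J. P. Solovej. The mean-field approximation in quantum electrodynamics: the no-photon case. \emph{Comm. Pure Appl. Math.} 60 (2007). arXiv:math-ph/0503075.
\bibitem{HS} C. Hainzl and R. Seiringer. Critical temperature and energy gap for the BCS equation. \emph{Phys. Rev. B} 77 (2008). arXiv:0801.4159.
\bibitem{HRS} D. Hundertmark, N. R\"ohrl and H. Siedentop. The sharp bound on the stability of the relativistic electron-positron field in Hartree-Fock approximation. \emph{Comm. Math. Phys.} 211 (2000).
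\bibitem{L} E. H. Lieb. Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation. \emph{Stud. Appl. Math.} 57 (1977).
\bibitem{Lvar} E. H. Lieb. Variational principle for many-fermion systems. \emph{Phys. Rev. Lett.} 46 (1981).
\bibitem{ls} E. H. Lieb and H. Siedentop. Renormalization of the regularized relativistic electron-positron field. \emph{Comm. Math. Phys.} 213 (2000).
\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).
\bibitem{sok} J. Sok. Existence of ground state of an electron in the BDF approximation. arXiv:1211.3830.
\bibitem{pos} J. Sok. The positronium in a mean-field approximation of quantum electrodynamics. arXiv:1405.3928.
\bibitem{dipos} J. Sok. The positronium and the dipositronium in a Hartree-Fock approximation of quantum electrodynamics. \emph{J. Math. Phys.} 57, 022304 (2016). arXiv:1407.1602.
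\bibitem{Th} B. Thaller. \emph{The Dirac Equation}. Springer, 1992.
\end{thebibliography}
}

\end{document}
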